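\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\Feyn}{\mathrm{Feyn}}
\newcommand{\HMod}{\mathrm{HMod}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\cK}{\mathcal K}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\pp}[1]{(\!(#1)\!)}
\newcommand{\dlink}{\partial_{\mathrm{link}}}
\newcommand{\dlobe}{\partial_{\mathrm{lobe}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title{Higher weight cohomology of the BV graph complex and the handlebody group}
\author{Claude}
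\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $w$ the weight $2w$ cohomology of the Feynman transform of the cyclic operad $\BV$ contains the $(w+1)$-st symmetric power of the commutative graph cohomology. The case $w=1$ is due to Borinsky, Br\"uck and Willwacher. It follows that the rational cohomology of the genus $g$ handlebody group in degree $4g-6-c$ grows at least exponentially with $g$, for every $c\geq 0$ with at most nine exceptions. We also show that only the top weight occurs in degree $4g-6$. This identifies the homology in that degree with the degree $g$ part of the Grothendieck--Teichm\"uller Lie algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Feynman transform of Getzler and Kapranov \cite{GK} turns a cyclic operad into a complex of decorated graphs. For the Batalin--Vilkovisky operad $\BV$ this complex has a topological meaning. Let $\HMod_{g,n}$ be the mapping class group of a genus $g$ handlebody with $n$ marked points on its boundary, and put $\HMod_g=\HMod_{g,0}$. Borinsky, Br\"uck and Willwacher \cite{BBW} used a theorem of Giansiracusa \cite{Gi} to equip the rational cohomology of $\HMod_{g,n}$ with a weight grading. Willwacher then extended their comparison with $\Feyn(\BV)$ to all weights.

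\begin{thm}[{\cite{Gi}, \cite[Theorem 1.1]{BBW}, \cite[Theorem 1.2]{W23}}]\label{thm:duality}
For $2g+n\geq 3$ and all $w,k$ we have
\[
\gr_{6g-6+2n-2w}H^{6g-6+2n-k}(\HMod_{g,n})\cong \bigl(\gr_{2w}H^k(\Feyn(\BV^*)\pp{g,n})\bigr)^*.
\]
\end{thm}

This provides a complex in each weight, but not its cohomology. Two questions arise.

\medskip
Question 1: Which classes exist in a given weight?

\smallskip
Question 2: Which weights occur in a given degree?
\medskip

Table \ref{tab:known} lists the earlier answers to the first question for $n=0$. We address the first question in every weight, and settle the second one in the degrees $k\leq 2g$.

\begin{table}[h]
\begin{tabular}{|c|p{0.72\textwidth}|}
\hline
$w$ & $\gr_{2w}H(\Feyn(\BV^*)\pp{g,0})$\\ \hline
$0$ & The commutative graph cohomology; see \cite{HP,BBW} for the relation to $\HMod_g$.\\ \hline
$1$ & Expressed through the commutative graph cohomology with one and two legs. One summand is a symmetric square \cite[Proposition 1.6]{BBW}.\\ \hline
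$2,\dots,3g-4$ & Euler characteristics for small $g$ \cite{BBW}.\\ \hline
$3g-3$ & The homology of $\mathrm{Out}(F_g)$ \cite{BBW,W23}.\\ \hline
\end{tabular}
\caption{\label{tab:known}Earlier results, by weight.}
\end{table}

\subsection{Results on $\Feyn(\BV)$}
Let
\[
\sH=\bigoplus_{h\geq 2}H^\bullet(\Feyn(\Com^*)\pp{h,0})
\]
be the commutative graph cohomology, graded by the genus and by the number of edges. Write $\mathbb W_g^k(m)$ for the part of genus $g$ and degree $k$ of the graded symmetric power $\Sym^m(\sH[-3])$.

\begin{thm}\label{thm:sym}
For all $w\geq 0$, $g\geq 2$ and $k$ there is an injection
\[
\mathbb W_g^{k+3}(w+1)\hookrightarrow \gr_{2w}H^k(\Feyn(\BV^*)\pp{g,0}).
\]
\end{thm}

The injection is given by iterating an explicit product of degree $3$ and weight $2$. For $w=1$ its image lies in the symmetric square found in \cite{BBW}. Our second result concerns the lowest degrees.

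\begin{thm}\label{thm:van}
For $g\geq 2$, $w\geq 1$ and $k\leq 2g$ we have $\gr_{2w}H^k(\Feyn(\BV^*)\pp{g,0})=0$.
\end{thm}

\subsection{Corollaries for the handlebody groups}

\begin{cor}\label{cor:weights}
For all $w\geq 0$, $g\geq 2$ and $k$ we have
\[
\dim \gr_{6g-6-2w}H^{6g-6-k}(\HMod_g)\geq \dim \mathbb W_g^{k+3}(w+1).
\]
In particular, $\gr_{6g-6-2w}H^{4g-6-6w}(\HMod_g)\neq 0$ whenever $g\geq 6w+7$.
\end{cor}

\begin{cor}\label{cor:growth}
The dimension of $H^{4g-6-c}(\HMod_g)$ grows at least exponentially with $g$ for every $c\geq 0$, except possibly for $c\in\{1,2,4,5,7,8,11,14,17\}$.
\end{cor}

The six cases $c\in\{0,3,6,9,10,13\}$ are \cite[Corollary 1.10]{BBW}.

\begin{cor}\label{cor:grt}
For $g\geq 2$, the cohomology of $\HMod_g$ in degrees $\geq 4g-6$ is entirely of top weight. The highest degree in which it can be nonzero is $4g-6$, and $H_{4g-6}(\HMod_g)$ is isomorphic to the degree $g$ part of the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$.
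\end{cor}

By the recent proof of the Deligne--Drinfeld conjecture \cite{OAI,W26}, the Lie algebra $\mathfrak{grt}_1$ is free on one generator in each odd degree $\geq 3$. So Corollary \ref{cor:grt} determines $\dim H^{4g-6}(\HMod_g)$ for every $g$.

\subsection{Related work and open problems}
Symmetric powers of commutative graph cohomology are known to occur in certain weights of $H_c^\bullet(\mathcal M_g)$. See Payne--Willwacher \cite{PW2,PW11} and Canning--Larson--Payne--Willwacher \cite{CLPW}. We follow these papers and \cite{BBW} in deducing exponential growth from such powers.

For Theorem \ref{thm:sym} we construct cycles supported on graphs with many cut vertices. The key lemma extends the cut vertex theorem of Conant--Gerlits--Vogtmann \cite{CGV} from $\Com$ to $\BV$. Its proof uses a monomial filtration of the kind familiar from operadic Gr\"obner bases \cite{DK}. For Theorem \ref{thm:van} we mark one vertex and apply Harer's bound \cite{Harer} to the rest of the graph. The treatment of the marked vertex draws on the $\omega$- and $\epsilon$-legs of \cite{TW,PW2}, on Pirashvili's functor categories \cite{Pi}, and on an argument of Lambrechts--Voli\'c \cite{LV}.

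We do not compute the whole weight $2w$ cohomology for any $w\geq 2$. We also leave open whether $H^{4g-6-c}(\HMod_g)$ involves only a bounded number of weights for fixed $c>0$. Theorem \ref{thm:sym} shows that for large $g$ the weight $6g-6-2w$ does occur when $c=3w$.

\section{Recollections and setup}

\subsection{Basic notation}
All vector spaces and (co)homology groups are over $\Q$. The shift $[-3]$ raises degrees by $3$. All spectral sequences below converge, since the graph complexes are finite dimensional in fixed genus and weight.

\subsection{The Batalin--Vilkovisky operad}\label{sec:BV}
The operad $\BV$ is the homology of the framed little disks operad. Its part $\BV_w$ of homological degree $w$ has weight $2w$, and $\BV_0=\Com$.

For a nonempty finite set $S$ let $V_S=\Q^S/\Q 1$. Let $x_s\in V_S$ be the class of the indicator function of $s$, so that $\sum_s x_s=0$. The description in \cite[Section 6.2]{BBW} amounts to an identification
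\[
\BV_1\pp{S}=\Sym^2V_S .
\]
The elements $-x_sx_t$ with $s\neq t$ form the basis dual to the basis $E_{st}$ used there, and the BV operator is $\Delta=x_1^2\in\BV_1\pp{2}$. The ring $\BV^*\pp{S}$ is generated in degree one, so that
\begin{equation}\label{equ:BVsub}
\BV_w\pp{S}\subset \Lambda^w\Sym^2V_S.
\end{equation}
The structure maps come from continuous maps and hence are determined by their degree one parts. Explicitly:
\begin{itemize}
\item To compose $\xi\in\BV\pp{A\sqcup *}$ with $\xi'\in\BV\pp{B\sqcup *'}$, substitute $x_*=\sum_{s\in B}x_s$ and $x_{*'}=\sum_{s\in A}x_s$, and form $\xi\wedge\xi'$.
\item To forget the input $s$, set $x_s=0$.
\end{itemize}
In particular the subspaces \eqref{equ:BVsub} are preserved by pullback along arbitrary maps of nonempty finite sets.

\subsection{Feynman transform}
We write $\sF(g,n)$ for $\Feyn(\BV)\pp{g,n}$ with homological grading. Its dual is $\Feyn(\BV^*)\pp{g,n}$. The generators are connected graphs of genus (loop order) $g$ with $n$ legs, whose vertices are decorated by $\BV$. Tadpoles are allowed. All vertices have valence $\geq 2$, and those of weight zero have valence $\geq 3$. Edges have degree $1$, and the differential $\partial$ contracts edges that are not tadpoles. A graph with $e$ edges and weight $2w$ has degree $e+w$.

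We write an ordering of the edges as a volume form $o=d\ell_1\wedge\dots\wedge d\ell_e$ in the edge lengths, placed to the left of the decorations. Contracting an edge acts on $o$ by the interior product with $\partial/\partial\ell$.

Forgetting the leg defines a map $\pi\colon\sF(g,1)\to\sF(g,0)$ for $g\geq2$. Here a graph is sent to zero if the leg sits at a bivalent vertex, or at a trivalent vertex of weight zero. This is a chain map. In the first case, contracting the other edge at the vertex produces a factor $x_*^2$, which $\pi$ kills. In the second case the contractions of the two edges at the vertex cancel under $\pi$.

\subsection{Known results}
We use the following facts about the commutative graph complex $\Feyn(\Com^*)\pp{h,0}$ for $h\geq 2$.
\begin{enumerate}
\item[(C1)] Every class has a representative supported on graphs without tadpoles and without cut vertices. See \cite{CGV}, \cite[Section 5]{DR} and \cite[Proposition 3.4]{W15}.
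\item[(C2)] The cohomology vanishes in degrees $<2h$. In degree $2h$ it is the degree $h$ part of $\mathfrak{grt}_1$ \cite[Theorem 1.1]{W15}.
\item[(C3)] The cohomology in degree $2h$ is nonzero for $h\geq 7$, and its dimension grows at least exponentially \cite{Brown,CGP}. There are nonzero classes of genus $6$ and degree $15$, and of genus $10$ and degree $27$ \cite{CGP}.
\end{enumerate}

\begin{lemma}\label{lem:harer}
For $n\geq 1$ and $w\geq 1$ we have $\gr_{2w}H^j(\Feyn(\BV^*)\pp{h,n})=0$ if $j<2h+n-2$.
\end{lemma}
\begin{proof}
For $h\geq 1$ the group $\HMod_{h,n}$ is a subgroup of the mapping class group of the boundary surface. The latter has virtual cohomological dimension $4h-4+n$ \cite{Harer}, so Theorem \ref{thm:duality} gives the claim. For $h=0$ and $n\geq 3$ the weight $2w$ cohomology is concentrated in degree $n-3+w$; see \cite{DCV} and \cite[Section 3.3]{BBW}. For $(h,n)=(0,2)$ all graphs have positive degree.
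\end{proof}

\section{Cactus complexes}

\subsection{A lemma for trees}

\begin{lemma}\label{lem:trees}
Let $S=S_0\sqcup\dots\sqcup S_r$ with $r\geq 1$ and all $|S_i|\geq 2$. Let $\mathcal J\subset\sF(0,S)$ be spanned by the trees in which, for each $i$, all legs in $S_i$ are attached to the same vertex. If $\mathcal J$ is graded by the number of edges, then its homology is concentrated in degree zero.
\end{lemma}
\begin{proof}
Choose a root in $S_0$ and identify the set $N$ of remaining legs with $\{1,\dots,|N|\}$.

We first remove the framings. Let $H=\Q\oplus\Q\Delta$. We have $\BV(A)=\Ger(A)\otimes H^{\otimes A}$, where $\Ger\subset\BV$ is the Gerstenhaber operad and $H^{\otimes A}$ acts freely at the inputs. Filter $\mathcal J$ by the number of vertices of valence $\geq3$. In the associated graded complex, the strings of bivalent vertices form two-sided bar constructions over $H$. By freeness, these compute the ordinary tensor products over $H$. Hence the inclusion $\mathcal J_{\Ger}\otimes H^{\otimes N}\subset\mathcal J$ is a quasi-isomorphism, where $\mathcal J_\Ger$ is spanned by $\Ger$-decorated trees without bivalent vertices.

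We now work with the dual of $\mathcal J_\Ger$. Call a nonempty union of some of the sets $S_1,\dots,S_r$ a \emph{cluster}. A tree is the same as a nested family of clusters, meaning that any two members are disjoint or comparable. Label each input of each vertex by the smallest leg above it.

The Arnold algebra $\Ger^*(A)$ has a basis of monomials in the classes $\omega_{ij}$ in which every index is joined to at most one smaller index. Choose such a monomial at every vertex and take the union of their edges $\{i,j\}$. The result is a graph $f$ on $N$ in which again every index is joined to at most one smaller index. Call a cluster $A$ \emph{$f$-admissible} if each edge of $f$ between $A$ and $N\setminus A$ ends at $\min A$. All clusters of the tree are $f$-admissible. Conversely, given $f$ and a nested family of $f$-admissible clusters, we recover the monomials by assigning each edge of $f$ to the smallest cluster containing it, or to the root vertex if there is none. So such pairs form a basis.

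Filter by the sum of all endpoints of all edges of $f$. The differential adds a cluster $A$ to the family. It moves to $\min A$ the endpoint in $A$ of each edge that leaves $A$, and then rewrites the result using
\[
\omega_{ac}\omega_{bc}=\pm\omega_{ab}\omega_{ac}\pm\omega_{ab}\omega_{bc}\qquad(a<b<c).
\]
If $A$ is $f$-admissible, then $f$ is unchanged. Otherwise the first step lowers the sum, and rewriting lowers it further. The associated graded complex is therefore a direct sum over $f$. The summand of $f$ is spanned by the nested families of $f$-admissible clusters, and its differential adds one cluster with coefficient $\pm1$.

If no cluster is $f$-admissible, this summand is concentrated in degree zero. Otherwise let $A$ be a minimal admissible cluster, and let $B$ be an admissible cluster meeting $A$. An edge leaving $A\cap B$ leaves $A$ or $B$. Its endpoint in $A\cap B$ is thus $\min A$ or $\min B$, and hence equals $\min(A\cap B)$. So $A\cap B$ is admissible, and $A\subset B$ by minimality. Therefore $A$ can be added to any nested family, and the summand is acyclic.
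\end{proof}

\subsection{The complexes}
Fix $h_1,\dots,h_m\geq 2$ with sum $g$. A \emph{cactus} is a generator of $\sF(g,0)$ together with edge-disjoint connected subgraphs $\Gamma_1,\dots,\Gamma_m$, called \emph{lobes}. We require that $\Gamma_i$ have genus $h_i$ and no vertex of valence less than two. The remaining edges are called \emph{links}.

Since the genera add up to $g$, every simple cycle lies in one lobe and every link is a separating edge. It follows that contracting an edge of a cactus yields a cactus. Cacti therefore span a complex $\cK$, with a chain map $\cK\to\sF(g,0)$ that forgets the lobes. Write $\partial=\dlobe+\dlink$ according to the type of the contracted edge. Let $\cK_j$ be the span of the cacti with $j$ links.

\begin{prop}\label{prop:exact}
The homology of $(\cK,\dlink)$ is concentrated in $\cK_0$. Hence the projection
\[
\rho\colon\cK\to\bar\cK:=\cK_0/\dlink\cK_1
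\]
is a quasi-isomorphism.
\end{prop}
\begin{proof}
The complex $(\cK,\dlink)$ is a direct sum indexed by the graph with lobes that remains after contracting all links. At a vertex of that graph, partition the half-edges according to their lobes. The summand is the tensor product of the complexes $\mathcal J$ for the vertices lying on at least two lobes and of the decorations of the other vertices, modulo automorphisms. Now apply Lemma \ref{lem:trees}.
\end{proof}

\subsection{Explicit cycles}
Let $\Gamma_i\in\sF(h_i,0)$ be graphs of weight zero with orientations $o_i$. Choose a tree $T$ on $\{1,\dots,m\}$. For each edge $\{i,j\}$ of $T$, glue an interior point $p$ of an edge of $\Gamma_i$ to an interior point $q$ of an edge of $\Gamma_j$, all chosen points being distinct. We call the result a \emph{generic cactus} and its new four-valent vertices \emph{junctions}. Only $T$, the chosen edges, and the order of the points on each edge are recorded.

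Direct the edge containing $p$, and use $p$ also for the coordinate of the point along this edge. Let $+$ and $-$ be the half-edges of $\Gamma_i$ at the junction that point forwards and backwards, and put $\delta_p=x_+-x_-$. Reversing the direction changes the sign of both $o_i\wedge dp$ and $\delta_p$. To the junction we assign
\[
J_{ij}=dp\wedge dq\otimes\delta_p\delta_q,\qquad \delta_p\delta_q\in\Sym^2V=\BV_1\pp{4}.
\]
This symbol has degree $3$, and $J_{ji}=-J_{ij}$. Let $(i_1,j_1),\dots,(i_{m-1},j_{m-1})$ be the edges of $T$. Put $J_T=\varepsilon J_{i_1j_1}\cdots J_{i_{m-1}j_{m-1}}$, where the sign $\varepsilon$ is defined by the following equation in $\Lambda^{m-1}\Q^m$:
\[
(e_{j_1}-e_{i_1})\wedge\dots\wedge(e_{j_{m-1}}-e_{i_{m-1}})=\varepsilon\,(e_2-e_1)\wedge\dots\wedge(e_m-e_1).
\]
Then $J_T$ does not depend on how the edges are ordered or directed. Summing over all generic cacti, we define
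\[
\Xi(\Gamma_1,\dots,\Gamma_m)=\sum o_1\cdots o_m\,J_T\in\cK_0 ,
\]
and extend multilinearly. The map $\Xi$ raises the degree by $3(m-1)$ and has weight $2(m-1)$. It is graded antisymmetric: exchanging adjacent arguments $\gamma,\gamma'$ and relabelling the lobes multiplies it by $-(-1)^{|\gamma||\gamma'|}$.

We also need a chain with one leg. For $\Gamma\in\sF(h,0)$ of weight zero, let
\[
P(\Gamma)=\sum_{\text{edges}}o\wedge dq\otimes(x_++x_-)\,\delta_q\in\sF(h,1),
\]
where the leg is attached at an interior point $q$ of the edge.

\begin{prop}\label{prop:cycle}
Let $m\geq2$, and let $\gamma_i\in\sF(h_i,0)$ be homogeneous cycles of weight zero. There is a chain $Y\in\cK_1$ with
\[
\dlobe\,\Xi(\gamma_1,\dots,\gamma_m)=\dlink Y
\]
and with the following property. Consider the terms of $Y$ whose link separates lobe $m$ from all other lobes and which have weight $2$ on the side of lobe $m$. They are obtained from the terms of $\Xi(\gamma_1,\dots,\gamma_{m-1})$ by linking a vertex $v$ to the leg of $P(\gamma_m)$, with coefficient $\pm(\mathrm{val}(v)-2)$, and summing over $v$. The decoration of $v$ keeps its formula, and the sign depends only on $m$ and on the degrees of the $\gamma_i$.
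\end{prop}
\begin{proof}
There are three kinds of edges to contract in a generic cactus.

(a) \emph{An edge of some $\Gamma_i$ without junctions.} These terms add up to $\sum_i\pm\Xi(\dots,\partial\gamma_i,\dots)=0$.

(b) \emph{A segment between a junction and a vertex $v$ of $\Gamma_j$.} Let the junction be $J_{jk}=dp\wedge dq\otimes\delta_p\delta_q$, and write $c=\delta_q$. Let $z$ be the sum of the variables of the two half-edges of $\Gamma_k$ at the junction. Let $s$ be the half-edge at $v$ that leads to $p$, and measure $p$ from $v$.

After the contraction, the variables of the half-edges of $\Gamma_j$ at $v$ add up to $-z$. Hence $\delta_p$ becomes $x_s-(-z-x_s)=2x_s+z$. Summing over $s$ replaces $J_{jk}$ by
\begin{equation}\label{equ:vertex}
dq\otimes(\mathrm{val}(v)-2)\,zc .
\end{equation}
This is the result of contracting a link from $v$ to a trivalent vertex on $\Gamma_k$ decorated by $zc$.

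(c) \emph{A segment between two junctions.} The contraction produces a point on edges of three lobes $i,j,k$. Let $q_i,q_j,q_k$ be its coordinates on these edges. Let $a,b,c$ be the differences $x_+-x_-$ and $x,y,z$ the sums $x_++x_-$ for the three lobes, so that $x+y+z=0$.

Suppose first that the segment lies in $\Gamma_j$, with $\Gamma_i$ attached at $p$ and $\Gamma_k$ attached at $p'$. The two junctions contribute
\[
J_{ij}J_{jk}=dq_i\wedge dp\wedge dp'\wedge dq_k\otimes a\delta_p\wedge\delta_{p'}c .
\]
If $p<p'$, the contraction turns $(\delta_p,\delta_{p'})$ into $(b+z,b-x)$. If $p>p'$, it turns them into $(b-z,b+x)$, and the orientation is opposite. So we obtain $dq_i\wedge dq_j\wedge dq_k$ times
\[
a(b+z)\wedge(b-x)c-a(b-z)\wedge(b+x)c=2\,(az\wedge bc-ab\wedge xc).
\]
The cases in which the segment lies in $\Gamma_k$ or $\Gamma_i$ arise by cyclic permutation. They carry the same sign, since both $(e_j-e_i)\wedge(e_k-e_j)$ and $dq_i\wedge dq_j\wedge dq_k$ are cyclically invariant. Using $x+y+z=0$, the three cases add up to
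\begin{equation}\label{equ:triple}
dq_i\wedge dq_j\wedge dq_k\otimes 2\,(ab\wedge zc+bc\wedge xa+ca\wedge yb).
\end{equation}
The term $ab\wedge zc$ is the result of contracting a link from a junction of the lobes $i$ and $j$, decorated by $ab$, to a trivalent vertex on $\Gamma_k$ decorated by $zc$. The other two terms are of the same form.

Let $Y$ be the sum of the cacti with one link found in (b) and (c), with the corresponding coefficients. The terms singled out in the statement are those in which the vertex decorated by $zc$ lies on lobe $k=m$, and this lobe has no further junctions. By \eqref{equ:vertex} they have the stated form when $v$ is not a junction.

The first term of \eqref{equ:triple} equals $-J_{ij}\cdot(dq_k\otimes 2zc)$. This agrees with \eqref{equ:vertex} for $\mathrm{val}(v)=4$, the minus sign being the Koszul sign for moving $\partial$ past $J_{ij}$. Finally, suppose that $m$ is a leaf of $T$ and that its edge is listed last and directed towards $m$. Then $\varepsilon$ does not depend on the neighbour of $m$. So all these terms have the same sign.
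\end{proof}

By Proposition \ref{prop:exact} we can complete $\Xi-Y$, one link degree at a time, to a cycle
\begin{equation}\label{equ:Z}
Z(\gamma_1,\dots,\gamma_m)=\Xi(\gamma_1,\dots,\gamma_m)-Y+(\text{terms with at least two links})\in\cK .
\end{equation}
Its homology class is determined by $\rho(Z)=\rho(\Xi)$, and hence is graded antisymmetric in the $\gamma_i$. For $m=1$ we put $Z(\gamma)=\Xi(\gamma)=\gamma$.

\section{Products and proof of Theorem \ref{thm:sym}}

\subsection{The product}
For a cocycle $u$ on $\sF(g,0)$ put $u^\bullet=u\circ\pi$. Let $\Delta^*\in\Feyn(\BV^*)\pp{0,2}$ be the cocycle given by one bivalent vertex. Since $\Feyn(\BV^*)$ is a dg modular operad \cite{GK}, joining legs of cocycles by an edge yields cocycles. We write $\Delta u^\bullet$ for the result of joining $\Delta^*$ to $u^\bullet$. We define $u'*u$ by joining $(u')^\bullet$ to $\Delta u^\bullet$.

This product adds the genera, raises the degree by $3$, and raises the weight by $2$. The value of $u'*u$ on a graph is a sum over its directed separating edges, of $(u')^\bullet$ on one side times $\Delta u^\bullet$ on the other.

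\begin{lemma}\label{lem:replace}
Let $u$ be a cocycle of weight zero on $\sF(h,0)$. Then $\Delta u^\bullet$ is cohomologous to a cocycle $\hat u$ that vanishes on all graphs whose leg sits at a bivalent vertex, and that satisfies
\[
\hat u(P(\gamma))=\pm(2h-2)\,u(\gamma)
\]
for all $\gamma$ of weight zero. The sign depends only on the degree of $u$.
\end{lemma}
\begin{proof}
Take a graph $\Gamma\in\sF(h,0)$ of weight zero. Attach the leg $*$ at a vertex $v$ of valence $n$, and decorate $v$ by some $\xi\in\Sym^2V$. Let $\lambda$ be the linear form on $V$ with $\lambda(x_*)=1$ and $\lambda(x_s)=-1/n$ for $s\neq *$. Define a cochain $\tilde u$ to have the value $u(\Gamma)\,(\lambda\otimes\lambda)(\xi)$ on this graph, and to vanish on graphs not of this form.

Consider a graph of weight $2$ whose leg sits at a bivalent vertex. Only the contraction of the edge at that vertex contributes to $\tilde u\circ\partial$, and it produces $\xi=x_*^2$. So on all such graphs $\tilde u\circ\partial$ agrees with $\Delta u^\bullet$, up to a common sign. Choose the sign in $\hat u=\Delta u^\bullet\pm\tilde u\circ\partial$ so that the two terms cancel there.

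The cocycle $\Delta u^\bullet$ vanishes on $P(\Gamma)$. The terms of $\partial P(\Gamma)$ seen by $\tilde u$ are those in which $q$ runs into a vertex $v$. As in \eqref{equ:vertex}, they add up to the decoration $(2-\mathrm{val}(v))\,x_*^2$ at $v$. The claim follows from $\sum_v(\mathrm{val}(v)-2)=2h-2$.
\end{proof}

\subsection{Pairing with the cycles}
A \emph{block} of a graph is an equivalence class of non-separating edges, two edges being equivalent if they lie on a common simple cycle. By (C1), every class in $\sH$ has a representative supported on graphs with a single block. An iterated product of $m$ such cocycles is supported on graphs with exactly $m$ blocks. We evaluate cochains on cacti by forgetting the lobes.

\begin{prop}\label{prop:pairing}
Let $u$ be a homogeneous cocycle of weight zero and genus $h$, supported on graphs with one block. Let $u'$ be a homogeneous cocycle of genus $g'\geq 2$, supported on graphs with $m-1$ blocks. Then
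\[
(u'*u)\bigl(Z(\gamma_1,\dots,\gamma_m)\bigr)=\pm(2g'-2)(2h-2)\sum_{i=1}^m\varepsilon_i\;u'\bigl(Z(\gamma_1,\dots,\widehat{\gamma_i},\dots,\gamma_m)\bigr)\,u(\gamma_i).
\]
Here $\varepsilon_i$ is the sign for moving $\gamma_i$ to the last place by graded antisymmetry. The overall sign depends only on $m$ and the degrees of $u$ and $u'$.
\end{prop}
\begin{proof}
Let $\cK^{(i)}$ be the cactus complex for the lobes other than $i$. Define
\[
\cut_i\colon\cK\to\cK^{(i)}\otimes\sF(h_i,1)
\]
as follows. Sum over the links that separate lobe $i$ from all other lobes, cut the link, and forget the resulting leg on the first factor. Cutting and forgetting commute with the differentials, so $\cut_i$ is a chain map up to the Koszul sign.

Each lobe contains at least one block. If $u'*u$ is nonzero on a cactus, then the cactus has $m$ blocks, so each lobe is a single block and all separating edges are links. The side on which $\Delta u^\bullet$ is evaluated has one block and thus contains exactly one lobe. Therefore
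\[
u'*u=\pm\sum_i(u'\otimes\Delta u^\bullet)\circ\cut_i\qquad\text{on }\cK .
\]
By antisymmetry it suffices to evaluate the term $i=m$ on the cycle $Z$ of \eqref{equ:Z}. In doing so we may replace $\Delta u^\bullet$ by $\hat u$. Consider the cycle
\[
Z'=(\mathrm{id}\otimes\hat u)(\cut_mZ)\in\cK^{(m)} .
\]
We compute $\rho(Z')$. The part of $Z$ without links contributes nothing. In a term with at least two links, some link remains after cutting. If it lies in the first factor, the term is killed by $\rho$. If it lies in the second factor, then the leg of that factor sits at a bivalent vertex, and the term is killed by $\hat u$.

Only $Y$ is left, and since $\hat u$ has weight $2$, only the terms described in Proposition \ref{prop:cycle} contribute. A generic cactus of genus $g'$ satisfies $\sum_v(\mathrm{val}(v)-2)=2g'-2$. With Lemma \ref{lem:replace} we obtain
\[
\rho(Z')=\pm(2g'-2)(2h-2)\,u(\gamma_m)\;\rho\bigl(\Xi(\gamma_1,\dots,\gamma_{m-1})\bigr).
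\]
Since $\rho$ is a quasi-isomorphism, $Z'$ is homologous to the same multiple of $Z(\gamma_1,\dots,\gamma_{m-1})$. Now apply $u'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sym}}
Choose an ordered homogeneous basis $u_1,u_2,\dots$ of $\sH$, with representatives as in (C1). Choose cycles $\gamma_1,\gamma_2,\dots$ representing the dual basis. Put $m=w+1$.

A basis of $\Sym^m(\sH[-3])$ is indexed by the sequences $i_1\leq\dots\leq i_m$ in which only classes of odd degree are repeated. Send the corresponding basis element to
\[
(\cdots((u_{i_1}*u_{i_2})*u_{i_3})\cdots)*u_{i_m}.
\]
This cocycle has weight $2w$ and degree $3w+\sum_a|u_{i_a}|$, as required. Evaluate it on $Z(\gamma_{j_1},\dots,\gamma_{j_m})$ for another such sequence. By Proposition \ref{prop:pairing} and induction on $m$, the value is zero unless the two sequences agree.

If they agree, the nonzero terms in Proposition \ref{prop:pairing} correspond to the occurrences of the last index. These terms are equal, because $Z$ is symmetric in arguments of odd degree. So by induction the value is nonzero. The pairing matrix is thus diagonal and invertible, and the products are linearly independent in cohomology.\qed

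\section{Marked vertices and proof of Theorem \ref{thm:van}}

\subsection{Marking a vertex}\label{sec:marking}
Let $\sF^+(g)$ be the complex of graphs in $\sF(g,0)$ with one marked vertex of positive weight. When an edge at the marked vertex is contracted, the new vertex inherits the mark. Let $2w_v$ denote the weight of a vertex $v$. Since weights add under contraction, the formula
\[
\Gamma\mapsto\sum_vw_v\,(\Gamma,v)
\]
defines a chain map $\sF(g,0)\to\sF^+(g)$. Its composite with forgetting the mark is multiplication by $w$ in weight $2w$. In positive weight, $\sF(g,0)$ is therefore a direct summand of $\sF^+(g)$. We will study the dual of $\sF^+(g)$, filtered by the weight of the marked vertex.

\subsection{Modules}
By a \emph{module} we mean a contravariant functor from nonempty finite sets to vector spaces. Examples are $S\mapsto\Q^S$, $S\mapsto V_S$ and, for $w\geq1$,
\[
M_w(S)=\BV_w\pp{S}.
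\]
Tensor products are taken objectwise. We write $\Nat$ for natural transformations. We write $\Nat_*$ for natural transformations between the restrictions to pointed sets $(S,0)$. On pointed sets we identify $V_S$ with the functions vanishing at $0$, so that $\Q^S=\Q1\oplus V_S$.

Put $[n]=\{1,\dots,n\}$ and $M^{(i)}(S)=M(S\sqcup[i])$. By the Yoneda lemma,
\begin{equation}\label{equ:yoneda}
\Nat(M,(\Q^S)^{\otimes n})=M([n])^*,\qquad \Nat_*(M,(\Q^S)^{\otimes n})=M^{(1)}([n])^*.
\end{equation}
In particular $V^{\otimes m}$ is injective as a functor on pointed sets, and $\Nat_*(V^{\otimes a},V^{\otimes m})$ has a basis indexed by the surjections $[a]\to[m]$. By \eqref{equ:BVsub}, the functor $M_w^{(i)}$ embeds into a sum of functors $V^{\otimes a}$ with $a\leq 2w$. Hence
\begin{equation}\label{equ:degree}
\Nat_*(M_w^{(i)},V^{\otimes m})=0\qquad\text{for }m>2w .
\end{equation}

Call $q\in M(\{0,\dots,m\})$ \emph{additive} if the following holds for each $i\in[m]$. Adjoin a point $i'$. Then the pullback of $q$ along $i,i'\mapsto i$ equals the sum of its pullbacks along $(i,i')\mapsto(i,0)$ and $(i,i')\mapsto(0,i)$. The additive elements form a space $a_m(M)$, and the functor $a_m$ is left exact. The space $a_m(V^{\otimes n})$ is zero for $n\neq m$. For $n=m$ it is spanned by the permutations of $x_1\otimes\dots\otimes x_m$.

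Let $\ft(S)=\bigoplus_k\ft_k(S)$ be the Drinfeld--Kohno Lie algebra. It has generators $t_{ij}=t_{ji}$ of degree one for $i\neq j$ in $S$. The relations are $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. For fixed $j$, the $t_{ij}$ generate a free Lie algebra, which is the kernel of forgetting $j$. The formula $f^*t_{ij}=\sum_{f(a)=i,\,f(b)=j}t_{ab}$ makes $\ft$ a module. Put $z_i=\sum_{j\neq i}t_{ij}$. There are isomorphisms of modules
\begin{align*}
\Sym^2V&\cong\ft_1, & x_i^2&\mapsto z_i,\qquad x_ix_j\mapsto-t_{ij},\\
\Lambda^3\Q^S&\cong\ft_2, & x_i\wedge x_j\wedge x_k&\mapsto[t_{ij},t_{jk}].
\end{align*}
On pointed sets we thus have $\ft_2=\Lambda^2V\oplus\Lambda^3V$. The element $x_i\wedge x_j\in\Lambda^2V$ corresponds to $\sum_{k\neq i,j}[t_{ij},t_{jk}]=[z_i,z_j]$.

\begin{lemma}\label{lem:additive}
We have $a_0(\ft)=a_1(\ft)=0$, and $a_2(\ft_k)=0$ for $k\geq 3$.
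\end{lemma}
\begin{proof}
The first claim holds because $\ft_1=\Sym^2V$, while $\ft_k$ vanishes for $k\geq2$ on sets with at most two elements.

For the second claim, write $q\in a_2(\ft_k)$ as $q=f(t_{12},t_{02}+t_{12})$ for a Lie polynomial $f$. The elements $t_{02},t_{12},t_{1'2}$ generate a free Lie algebra. So additivity in the point $1$ says that $f$ is linear in its first argument, that is, $q$ is a multiple of $\mathrm{ad}_{t_{02}+t_{12}}^{k-1}(t_{12})$. Since $t_{01}+t_{02}+t_{12}$ is central, $q$ is a multiple of $\mathrm{ad}_{t_{01}}^{k-1}(t_{02})$. By symmetry it is also a multiple of $\mathrm{ad}_{t_{02}}^{k-1}(t_{01})$. For $k\geq3$ these two elements have different bidegrees in the free Lie algebra on $t_{01},t_{02}$. Hence $q=0$.
\end{proof}

\subsection{The complement of the marked vertex}
Let $G(S)$ be spanned by nonempty, possibly disconnected graphs with $\BV^*$-decorated vertices, whose legs are labelled by elements of $\Q^S$. Each component must have a leg. A component may be a single edge with two labelled ends and no vertex.

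The differential has two parts. The first splits vertices as in $\Feyn(\BV^*)$. The second attaches a set of at least two legs to a new vertex of weight zero. The new vertex has one further leg, labelled by the product of the old labels. Let $I\subset G$ be the subcomplex of connected graphs. Filtering $G$ by the number of components gives the associated graded complex $\bigoplus_{p\geq1}\Sym^pI$.

Consider a graph with $E$ edges (counting legs), $v$ vertices and weight $2w'$. We call $2w'$ its \emph{internal weight}, and put
\[
b=E-2v-w'.
\]
The number $b$ is additive over components, and the differential lowers it by one. A graph of degree $j$ in $\Feyn(\BV^*)\pp{h,n}$ has $b=2h+n-2-j$.

Put $K(M)=\Nat(M,G)$. By \eqref{equ:yoneda}, this is the complex of graphs obtained by attaching all legs to a marked vertex decorated by $M^*$. Thus the graded piece of the dual of $\sF^+(g)$ in which the marked vertex has weight $2w_1$ is the part of $K(M_{w_1})$ with $E-v=g$. The degree in that piece is
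\begin{equation}\label{equ:kb}
k=E+w'+w_1=2g+w_1-b .
\end{equation}

Let $I_0\subset I$ be the part of internal weight zero. Its tadpole-free subcomplex is the complex of internally connected graphs of \v Severa--Willwacher \cite{SW}. They show that its cohomology is $\ft$, concentrated in $b=1$, with $\ft_k$ in $E-v=k$. Moreover, the part of the differential that joins two components induces the Lie bracket.

Allowing tadpoles does not change this cohomology. Indeed, a tadpole at a vertex of valence $\geq4$, or a single edge with both ends at the same point of $S$, cancels against the corresponding tadpole on a stalk; compare \cite[Lemma 5]{AWZ}.

\begin{prop}\label{prop:bound}
Let $w\geq 1$.
\begin{enumerate}
\item For all $i\geq0$, the cohomology of $K(M_w^{(i)})$ vanishes for $b>w$.
\item The cohomology of $I(\{0\})$ vanishes for $b\geq0$.
\item The cohomology of $K(M_w)$ with $b=w$ has internal weight zero. It embeds into the space of those
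\[
\phi\in\Nat_*\bigl(M_w,\Lambda^w(\Sym^2V\oplus\Lambda^2V)\bigr)
\]
whose values are Chevalley--Eilenberg cycles in $\Lambda^w\ft$.
\end{enumerate}
\end{prop}
\begin{proof}
We prove (1) and (2) together, by induction on the internal weight $2w'$. For $w'=0$ the complex $I(\{0\})$ is acyclic, since $\ft(\{0\})=0$.

\emph{Statement (2) for $w'>0$, assuming (1) and (2) in smaller internal weights.} Filter the quotient $G(\{0\})/I(\{0\})$ by the number of components. The induction hypothesis shows that in internal weight $2w'$ it has cohomology only for $b\leq-2$. So it suffices to prove the claim for $G(\{0\})$.

The graphs with at least two legs, together with the graphs whose only leg sits at a vertex of weight zero, span a subcomplex. This subcomplex is acyclic, since joining all legs is a bijection from the first kind of graphs to the second. The quotient is spanned by graphs with one leg, attached to a vertex of some weight $2w_1>0$.

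Filter the quotient by $w_1$. The graded pieces are the parts of $K(M_{w_1}^{(1)})$ of internal weight $2(w'-w_1)$, with $b$ lowered by $w_1+1$. By (1) they have cohomology only for $b\leq-1$.

\emph{Statement (1), assuming (2) in internal weights $\leq 2w'$.} Suppose first that $i\geq1$. By \eqref{equ:yoneda} we have $K(M_w^{(i)})=\Nat_*(M_w^{(i-1)},G)$. Decompose the label of each leg according to $\Q^S=\Q1\oplus V_S$. The differential does not increase the number of legs labelled by $V$. Filter by the number of components, and then by the number of these legs. The graded pieces are direct summands of complexes
\begin{equation}\label{equ:pieces}
\Nat_*(M_w^{(i-1)},V^{\otimes m})\otimes C(m_1)\otimes\dots\otimes C(m_p),\qquad m=m_1+\dots+m_p .
\end{equation}
Here $C(n)=a_n(I)$ is spanned by connected graphs with $n$ numbered legs and any number of legs labelled by $1$. By \eqref{equ:degree} only $m\leq2w$ occurs. The cohomology of $C(n)$ obeys the following bounds.
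\begin{itemize}
\item For $n=0$ it has $b\leq-1$, by (2).
\item In positive internal weight it has $b\leq0$. To see this, filter by the total number of legs and apply Lemma \ref{lem:harer}.
\item In internal weight zero it has $b\leq1$, and the part with $b=1$ is $a_n(\ft)$. Indeed, for fixed $E-v$ the complex $I_0$ is a bounded complex of injectives with cohomology only for $b=1$, and $a_n$ is left exact.
\end{itemize}
Together with Lemma \ref{lem:additive}, this shows that $b\leq n/2$ on $H(C(n))$. Equality requires $n=2$ and internal weight zero, and the class must lie in $a_2(\ft_1\oplus\ft_2)$. So the cohomology of \eqref{equ:pieces} has $b\leq m/2\leq w$. This proves (1) for $i\geq1$.

For $i=0$ we use the sequence
\[
\cdots\to M_w^{(2)}\to M_w^{(1)}\to M_w\to0 ,
\]
whose maps are the alternating sums of forgetting the extra points. It is exact on every nonempty set $S$, since sending a further extra point to a fixed element of $S$ gives a contracting homotopy. The functor $K$ is exact. Hence (1) holds for $i=0$, and the cohomology of $K(M_w)$ with $b=w$ embeds into that of $K(M_w^{(1)})=\Nat_*(M_w,G)$.

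\emph{Statement (3).} By the equality case above, $b=w$ forces $p=w$ and internal weight zero, and every component has $E-v\leq2$. In the spectral sequence for the number of components, the part of the first page with $b=w$ is therefore $\Nat_*(M_w,\Lambda^w(\ft_1\oplus\ft_2))$. The next differential is composition with the Chevalley--Eilenberg differential. Finally, \eqref{equ:degree} excludes all factors $\Lambda^3V$.
\end{proof}

\subsection{The extremal degree}

\begin{lemma}\label{lem:extremal}
Let $\phi$ be as in Proposition \ref{prop:bound}(3). If $w\geq2$, then $\phi=0$. If $w=1$, then $\phi$ takes values in $\ft_1$.
\end{lemma}
\begin{proof}
The target of $\phi$ is a direct summand of $V^{\otimes2w}$ and hence injective. So $\phi$ extends to $\Lambda^w\Sym^2V$. All natural endomorphisms of $V^{\otimes2w}$ are linear combinations of permutations, so the extension is natural for all linear maps of $V$. This proves the claim for $w=1$. In general it shows that $\phi$ is determined by
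\[
U=\phi(x_1^2\wedge\dots\wedge x_w^2)\in\Lambda^w\ft(\{0,\dots,w\}),
\]
and that $U$ has degree two in each $x_i$. The argument of $\phi$ does lie in $M_w$, being a commutative product composed with $w$ BV operators. So $U$ is a cycle. We show that $U=0$ for $w\geq2$.

Put $y_i=t_{0i}$. We have $\ft(\{0,\dots,w\})=\ff\rtimes\ft([w])$, with $\ff$ free on the $y_i$. The relations imply $[z_i,t_{jk}]=0$ for distinct $i,j,k$, and $[z_i+z_j,t_{ij}]=0$. Hence there is an involution that fixes the $t_{ij}$ with $i,j\in[w]$ and exchanges $y_i$ with $-z_i$. After applying it, $U$ is a linear combination of wedge products of elements
\[
y_i,\qquad[y_i,y_j],\qquad t_{ij}\qquad(i,j\in[w],\ i\neq j).
\]
In each such monomial, every index either occurs only in a factor $y_i$, or occurs exactly twice among the factors of the other two types.

For $w=2$ the only monomials are $y_1\wedge y_2$ and $t_{12}\wedge[y_1,y_2]$. Up to sign their boundaries are $[y_1,y_2]$ and $[[y_1,y_2],y_1+y_2]$, which are linearly independent. So assume $w\geq3$ and $U\neq0$.

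Suppose that a monomial of $U$ contains $t_{ij}\wedge t_{jk}$. Its boundary has a term with the factor $[t_{ij},t_{jk}]$. This term determines the monomial, because $j$ is the only one of $i,j,k$ that does not occur in the remaining factors. So the term cannot cancel. Hence the factors $t_{ij}$ of each monomial of $U$ form a matching.

Let $p$ be the least number of factors from $\ff$ in a monomial of $U$. Every index occurs in some factor from $\ff$, so $w\geq3$ gives $p\geq2$. The terms of the boundary with $p-1$ factors from $\ff$ arise only by bracketing two factors from $\ff$ in a monomial with $p$ such factors. This operation preserves the matching and the multidegree in the $y_i$. These data determine the set $L$ of indices that occur as factors $y_i$.

Fixing these data, we obtain a nonzero cycle in $\Lambda^pA\subset\Lambda^p\ff$, where
\[
A=\mathrm{span}\{y_i : i\in L\}\oplus\mathrm{span}\{[y_j,y_k] : j,k\notin L\}.
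\]
The bracket $\Lambda^2A\to\ff/A$ is injective. In degrees two and three this is immediate. In degree four it holds because the $[y_j,y_k]$ with $j<k$ belong to a free generating set of $[\ff,\ff]$. Since $\Lambda^pA\to\Lambda^2A\otimes\Lambda^{p-2}A$ is injective as well, there is no nonzero cycle in $\Lambda^pA$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:van}}
By Section \ref{sec:marking} it suffices to show that, for $w_1\geq1$ and $g\geq2$, the part of $K(M_{w_1})$ with $E-v=g$ has no cohomology in degrees $k\leq2g$. By \eqref{equ:kb} these degrees correspond to $b\geq w_1$. Proposition \ref{prop:bound}(1) excludes $b>w_1$. By Proposition \ref{prop:bound}(3) and Lemma \ref{lem:extremal}, cohomology with $b=w_1$ can occur only for $w_1=1$ and $E-v=1$.\qed

\section{Proofs of Corollaries \ref{cor:weights}, \ref{cor:growth} and \ref{cor:grt}}

Call $k-2h$ the \emph{excess} of a class of genus $h$ and degree $k$. By Theorem \ref{thm:duality}, classes of genus $g$ and excess $c$ contribute to $H^{4g-6-c}(\HMod_g)$. The product of $w+1$ classes of excesses $c_0,\dots,c_w$ has excess $3w+\sum_ic_i$.

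Let $\sigma$ and $\tau$ be the classes of genus $6$ and $10$ from (C3). Their excesses are $3$ and $7$. Both have odd degree, so all their powers in $\Sym(\sH[-3])$ are nonzero.

The inequality in Corollary \ref{cor:weights} combines Theorems \ref{thm:duality} and \ref{thm:sym}. For its last assertion, multiply $\sigma^w$ by a nonzero class of excess zero and genus $g-6w\geq7$. The product has weight $2w$ and excess $6w$.

For Corollary \ref{cor:growth}, observe that the nonnegative integers outside the exceptional set are exactly those of the form $c=3r+10s$ with $r,s\geq0$. Fix $r$ linearly independent homogeneous classes of excess zero. Multiply them by $\tau^s$ and by a variable class of excess zero and large genus. By Theorem \ref{thm:sym} this embeds $H^{2h}(\Feyn(\Com^*)\pp{h,0})$ into the cohomology of genus $g$ and excess $3(r+s)+7s=c$, where $g-h$ is constant. Now apply (C3).

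Finally, Theorems \ref{thm:duality} and \ref{thm:van} show that $H_{6g-6-k}(\HMod_g)\cong H^k(\Feyn(\Com^*)\pp{g,0})$ for $k\leq2g$. Together with (C2) this gives Corollary \ref{cor:grt}.\qed

\end{document}
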